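\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathcal P}
\newcommand{\g}{\gamma}
\newcommand{\one}{\mathbf 1}

\title{Abstract polymer models with stable pair interactions:\\ a convergence proof without trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Procacci's convergence criterion for polymer gases with a stable pair interaction is proved by a single elementary induction, in which interacting pairs are switched off one at a time. No tree graph identity, partition scheme or sum over trees is needed. The argument yields the criterion in the stronger form due to Procacci and Yuhjtman.
\end{abstract}

\section{Introduction}

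Many expansions in statistical mechanics lead to a gas of objects, called polymers, with small activities and a pair interaction. The problem is then to find a condition on the activities under which the Mayer series of the gas converges absolutely.

For hard core interactions the standard condition is that of Koteck\'y and Preiss \cite{KP}. Dobrushin \cite{D} improved it by a short induction on the volume. Extensions to arbitrary repulsive interactions were given in \cite{S,U1,SS}, and a further improvement in \cite{FP}.

In \cite{P} (see also \cite{Per}) Procacci extended the Koteck\'y--Preiss condition to interactions of either sign, assuming only stability. His proof applies the Brydges--Federbush tree identity \cite{BF} to a cut-off potential, removes the cut-off, and sums over planar rooted trees. Poghosyan and Ueltschi \cite{PU} carried this over to general measure spaces. They also proved a variant by Kirkwood--Salsburg equations, but in it the stability function is doubled. Neumann's recent extension \cite{N} of Dobrushin's criterion allows attraction, but it charges each site for all its attractive bonds, which amounts to a local stability assumption.

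The simplest proof of Procacci's theorem that we know of rests on the tree graph inequality of Procacci and Yuhjtman \cite{PY}, as streamlined by Ueltschi \cite{U2}. It has four steps. One shows that the connected graphs with a given minimum spanning tree form a Boolean interval. One resums each interval, following Penrose. One bounds the remaining energy by applying stability to the forest of attractive edges of the tree. Finally, one sums over all labelled trees by a separate induction, as in \cite{PU}.

In this paper these four steps are replaced by one induction on the number of interacting pairs. We divide the Ursell coefficient of a set of particles by the largest Boltzmann factor obtainable by breaking the set into non-interacting groups. For this ratio, switching off one pair costs no more than a small increase of two activities, and the increase is exactly what the convergence condition allows.

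Several ingredients have earlier sources. Identity \eqref{bridge} below is an elementary relative of the deletion--contraction identity used for repulsive gases in \cite{SS}, and its differential form underlies the flow equation of Brydges and Kennedy \cite{BK}. Separating repulsive from attractive pairs, so that stability can be applied group by group, is the key idea of \cite{PY}. The weight $1-e^{-|V|}$ comes from \cite{Per,PY}. The product condition in Proposition \ref{prop} is modelled on \cite{D,S}, and splitting a polymer into many copies is a standard device. What we believe to be new is the recursive inequality of Lemma \ref{lem} and the induction built on it. The criterion itself is not new.

Section 2 recalls the model and states the theorem. Section 3 contains the whole proof: the recursive inequality in 3.1, the induction in 3.2, and the return to polymers in 3.3. Section 4 gives a short example.

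\section{Polymer gas: notation and results}

\subsection{The model}

Let $\PP$ be a countable set of polymers, with complex activities $z_\g$, and let $V:\PP\times\PP\to\mathbb R\cup\{+\infty\}$ be symmetric. We use the conventions $e^{-\infty}=0$ and $0\cdot\infty=0$. The only assumption on $V$ is \emph{stability}: there is a function $B:\PP\to[0,\infty)$ with
\begin{equation}\label{stab}
\sum_{1\le i<j\le n}V(\g_i,\g_j)\ \ge\ -\sum_{i=1}^nB(\g_i)
\qquad\text{for all } n\ge1,\ (\g_1,\dots,\g_n)\in\PP^n .
\end{equation}
In a finite volume $\Lambda\subset\PP$ the partition function is
\[
\Xi_\Lambda(z)=\sum_{n\ge0}\frac1{n!}\sum_{(\g_1,\dots,\g_n)\in\Lambda^n}
z_{\g_1}\cdots z_{\g_n}\,e^{-\sum_{i<j}V(\g_i,\g_j)} .
\]

\subsection{Results}

The Mayer series is the formal expansion
\begin{equation}\label{mayer}
\log\Xi_\Lambda(z)=\sum_{n\ge1}\frac1{n!}\sum_{(\g_1,\dots,\g_n)\in\Lambda^n}
\phi^T(\g_1,\dots,\g_n)\,z_{\g_1}\cdots z_{\g_n},
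\end{equation}
whose Ursell coefficients are
\[
\phi^T(\g_1,\dots,\g_n)=\sum_{g}\ \prod_{\{i,j\}\in g}\bigl(e^{-V(\g_i,\g_j)}-1\bigr).
\]
Here $g$ runs over the connected graphs on $\{1,\dots,n\}$, identified with their edge sets; in particular $\phi^T(\g)=1$. As in \cite{P}, for $\rho:\PP\to[0,\infty)$ and $\g_0\in\PP$ we study the pinned series
\[
\Pi^{\g_0}(\rho)=\sum_{n\ge0}\frac1{n!}\sum_{(\g_1,\dots,\g_n)\in\PP^n}
|\phi^T(\g_0,\g_1,\dots,\g_n)|\,\rho_{\g_1}\cdots\rho_{\g_n}.
\]
If $|z_\g|\le\rho_\g$ for all $\g$, the absolute values of the terms of \eqref{mayer} add up to at most $\sum_{\g\in\Lambda}\rho_\g\Pi^\g(\rho)$.

\begin{theorem}\label{thm}
Assume \eqref{stab}. Let $\rho,\mu:\PP\to[0,\infty)$ satisfy, for every $\g\in\PP$,
\begin{equation}\label{cond}
\rho_\g\,e^{B(\g)}\le\mu_\g\,e^{-a(\g)},
\qquad\text{where}\quad
a(\g)=\sum_{\tilde\g\in\PP}\bigl(1-e^{-|V(\g,\tilde\g)|}\bigr)\mu_{\tilde\g}.
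\end{equation}
Then, for every $\g_0\in\PP$,
\begin{equation}\label{concl}
\Pi^{\g_0}(\rho)\le e^{B(\g_0)+a(\g_0)},
\qquad\text{and hence}\qquad
\rho_{\g_0}\Pi^{\g_0}(\rho)\le\mu_{\g_0}.
\end{equation}
\end{theorem}

\noindent{\bf Remark.} Theorem 1 of \cite{P} assumes \eqref{cond} with $1-e^{-|V|}$ replaced by the function $F$ which equals $1$ where $V=+\infty$ and $|V|$ elsewhere. Since $1-e^{-|V|}\le F$, its hypothesis implies ours, and it follows from \eqref{concl}.

The series $\Pi^{\g_0}(\rho)$ converges whenever $a(\g_0)<\infty$, which \eqref{cond} forces if $\rho_{\g_0}>0$. If $\rho_{\g_0}=0$, finiteness of the sum in the exponent has to be read as part of the hypothesis, here as in \cite{P}. Indeed, take $\PP$ infinite, $B=0$, $\rho=\mu=\one_{\PP\setminus\{\g_0\}}$, and $V=+\infty$ on pairs containing $\g_0$, $V=0$ otherwise. Then the term $n=1$ of $\Pi^{\g_0}(\rho)$ already diverges.

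\section{Proof of Theorem \ref{thm}}

We first treat a finite set of particles, each of which occurs at most once. The theorem then follows by taking as particles many copies of each polymer.

\subsection{Switching off one bond}

Let $S$ be a finite set. A \emph{bond} is a two-element subset of $S$. Each bond $b$ carries a weight $w_b=e^{-V_b}\in[0,\infty)$, and we put
\[
p_b=\frac{|w_b-1|}{\max\{1,w_b\}}=1-e^{-|V_b|}.
\]
For nonempty $I\subset S$ define
\begin{equation}\label{defs}
\phi(I)=\sum_{g}\prod_{b\in g}(w_b-1),\qquad
M(I)=\max_{\pi}\prod_{L\in\pi}\prod_{b\subset L}w_b,\qquad
u(I)=\frac{|\phi(I)|}{M(I)},
\end{equation}
where $g$ runs over the connected graphs with vertex set $I$, and $\pi$ over the partitions of $I$. The partition into singletons gives $M(I)\ge1$. Putting two partitions side by side gives
\begin{equation}\label{super}
M(X)M(Y)\le M(X\cup Y)\qquad\text{for disjoint }X,Y.
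\end{equation}

\begin{lemma}\label{lem}
Let $b=\{i,j\}$ be a bond, and suppose that either $w_b<1$ or all weights are at least $1$. Mark with a prime the quantities obtained when $w_b$ is replaced by $1$. Then $u(I)=u'(I)$ if $b\not\subset I$, while for $b\subset I$
\begin{equation}\label{key}
u(I)\le u'(I)+p_b\sum_{X,Y}u'(X)\,u'(Y),
\end{equation}
the sum being over the splittings of $I$ into disjoint sets $X\ni i$ and $Y\ni j$.
\end{lemma}

\begin{proof}
The case $b\not\subset I$ is clear, so let $b\subset I$. If $g$ is a connected graph on $I$, then either $g\setminus\{b\}$ is still connected, or $b\in g$ and $g\setminus\{b\}$ has two components $X\ni i$ and $Y\ni j$. Graphs of the first kind come in pairs, without and with $b$, and contribute $(1+(w_b-1))\phi'(I)$. Therefore
\begin{equation}\label{bridge}
\phi(I)=w_b\,\phi'(I)+(w_b-1)\sum_{X,Y}\phi'(X)\,\phi'(Y).
\end{equation}
Take absolute values and divide by $M(I)$. This gives \eqref{key}, provided that
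\begin{equation}\label{two}
w_b\,M'(I)\le M(I)
\qquad\text{and}\qquad
\max\{1,w_b\}\,M'(X)M'(Y)\le M(I).
\end{equation}

Suppose $w_b<1$. Each product competing in $M(I)$ is the corresponding product in $M'(I)$ times $1$ or $w_b$, which gives the first inequality. The second is \eqref{super}, because $M'=M$ on $X$ and on $Y$.

Suppose all weights are at least $1$. Then the one-block partition is optimal for both $M(I)$ and $M'(I)$. So $M(I)=w_bM'(I)\ge w_bM'(X)M'(Y)$, by \eqref{super} for $M'$, and \eqref{two} holds again.
\end{proof}

\subsection{The induction}

Given numbers $r_l,m_l\ge0$ for $l\in S$, write $r^I=\prod_{l\in I}r_l$ and set, for $k\in S$,
\[
P_k(r)=\sum_{I\subset S:\ k\in I}u(I)\,r^{I\setminus\{k\}},
\qquad
G_k=\prod_{l\in S\setminus\{k\}}\bigl(1+p_{\{k,l\}}\,m_l\bigr).
\]

\begin{proposition}\label{prop}
If $r_kG_k\le m_k$ for all $k\in S$, then $P_k(r)\le G_k$ for all $k\in S$.
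\end{proposition}

\begin{proof}
We use induction on the number of bonds with weight different from $1$. If there are none, then $P_k(r)=1=G_k$. Otherwise choose such a bond $b=\{i,j\}$, with $w_b<1$ if possible, so that Lemma \ref{lem} applies. Put
\[
c_i=1+p_bm_j,\qquad c_j=1+p_bm_i,\qquad c_l=1\ \ (l\ne i,j),
\]
and $r'_l=c_lr_l$ for all $l$. Since $G_l=c_lG'_l$, we have $r'_lG'_l=r_lG_l\le m_l$. The induction hypothesis therefore gives $P'_l(r')\le G'_l$ for all $l$. As $r\le r'$, it follows that
\begin{equation}\label{piece}
\sum_{Y\ni l}u'(Y)\,r^Y\le r'_l\,P'_l(r')\le m_l\qquad(l\in S).
\end{equation}

Now insert Lemma \ref{lem} into $P_k(r)$. In each splitting $X,Y$ exactly one piece contains $k$; call it $Z$. Sum over the other piece by \eqref{piece}, dropping the requirement that it avoid $Z$. This yields at most $m_j$ when $Z=X\ni i$, and at most $m_i$ when $Z=Y\ni j$. Thus
\begin{align*}
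P_k(r)&\le\sum_{Z\ni k}u'(Z)\,r^{Z\setminus\{k\}}
\bigl(1+\one_{\{i\in Z\}}\,p_bm_j+\one_{\{j\in Z\}}\,p_bm_i\bigr)\\
&\le\sum_{Z\ni k}u'(Z)\,r^{Z\setminus\{k\}}\prod_{l\in Z}c_l
\ =\ c_kP'_k(r')\ \le\ c_kG'_k\ =\ G_k.\qedhere
\end{align*}
\end{proof}

\subsection{End of the proof of Theorem \ref{thm}}

Fix a finite $\Lambda\subset\PP$ containing $\g_0$, and integers $N>n_0\ge0$. Take $S=\Lambda\times\{1,\dots,N\}$ and, for distinct $x=(\g,s)$ and $y=(\tilde\g,\tilde s)$ in $S$, set
\[
w_{\{x,y\}}=e^{-V(\g,\tilde\g)},\qquad
r_x=\frac{\rho_\g e^{B(\g)}}N,\qquad
m_x=\frac{\mu_\g}N .
\]
From $1+t\le e^t$ we get $G_x\le e^{a(\g)}$, so $r_xG_x\le m_x$ by \eqref{cond}. Proposition \ref{prop}, with $k=(\g_0,1)$, gives $P_k(r)\le e^{a(\g_0)}$.

Consider an $(n+1)$-element set $I=\{k,(\g_1,s_1),\dots,(\g_n,s_n)\}$. Then $\phi(I)=\phi^T(\g_0,\dots,\g_n)$. Applying \eqref{stab} to each block of a partition shows that $M(I)\le e^{B(\g_0)+\dots+B(\g_n)}$. Hence
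\[
u(I)\,r^{I\setminus\{k\}}\ \ge\ e^{-B(\g_0)}N^{-n}\,|\phi^T(\g_0,\dots,\g_n)|\,\rho_{\g_1}\cdots\rho_{\g_n}.
\]
Each set $I\setminus\{k\}$ can be listed in $n!$ orders. For $n\le n_0$, each $(\g_1,\dots,\g_n)\in\Lambda^n$ has at least $(N-n)^n$ labellings $s_1,\dots,s_n$ for which $1,s_1,\dots,s_n$ are distinct. Consequently
\[
\sum_{n=0}^{n_0}\Bigl(1-\frac nN\Bigr)^{n}\frac1{n!}
\sum_{(\g_1,\dots,\g_n)\in\Lambda^n}|\phi^T(\g_0,\dots,\g_n)|\,\rho_{\g_1}\cdots\rho_{\g_n}
\ \le\ e^{B(\g_0)}P_k(r)\ \le\ e^{B(\g_0)+a(\g_0)}.
\]
Let $N\to\infty$, and then $n_0\to\infty$ and $\Lambda\uparrow\PP$. This proves the first inequality in \eqref{concl}. The second follows from it and \eqref{cond}. \qed

\medskip
\noindent{\bf Remark.} The tree graph inequality of \cite{PY,U2} was not used, but it is a by-product. Let $t(I)$ be the sum of $\prod_{b\in\tau}p_b$ over the trees $\tau$ on $I$. Sorting the trees by whether they contain $b$ shows that $t$ satisfies \eqref{key} with equality. Also $t=u$ when all weights equal $1$. Induction on the bonds gives $u\le t$, that is, $|\phi(I)|\le M(I)\,t(I)$.

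\section{Example. The long range BEG model}

We illustrate the criterion on the model treated in \cite{P}, using single sites as polymers. The spins $\sigma_x\in\{0,\pm1\}$, $x\in\mathbb Z^d$, have Hamiltonian
\[
H=-\sum_{\{x,y\}}\bigl(J_{xy}\sigma_x\sigma_y+K_{xy}\sigma_x^2\sigma_y^2\bigr)+D\sum_x\sigma_x^2,
\qquad
D>J:=\frac12\sup_x\sum_{y\ne x}\bigl(|J_{xy}|+|K_{xy}|\bigr).
\]
Take $\PP=\mathbb Z^d\times\{\pm1\}$ and activities $e^{-\beta D}$. Let $V((x,s),(y,\tilde s))$ be $+\infty$ if $x=y$, and $-\beta(J_{xy}s\tilde s+K_{xy})$ otherwise. The partition function in a finite box $Q$, with free boundary conditions, is then $\Xi_{Q\times\{\pm1\}}$.

Stability holds with $B=\beta J$. The constant choice $\mu=(2+4\beta J)^{-1}$ gives $a\le1$. By Theorem \ref{thm}, the Mayer series of $|Q|^{-1}\log\Xi_{Q\times\{\pm1\}}$ converges absolutely, with a bound independent of $Q$, as soon as
\[
e^{\beta(D-J)}\ \ge\ e\,(2+4\beta J).
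\]
This holds for all sufficiently large $\beta$.

\end{document}
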